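\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{known}{Theorem of Bilyk and Lacey}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[One Bit Sensing beyond Hyperplanes]{One Bit Sensing beyond Hyperplanes:\\ Optimal Embeddings of the Sphere into the Hamming Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N^*(d,\delta)$ be the least $N$ for which some map from the sphere $\Sd$ to the Hamming cube $\{-1,+1\}^N$ preserves all normalized distances up to an additive error $\delta$. Bilyk and Lacey showed that sign-linear maps need $\delta^{-2+\frac2{d+1}}$ bits, up to a polylogarithmic factor. We solve the problem for arbitrary maps: for every $d\ge2$, again up to a polylogarithmic factor,
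\[
N^*(d,\delta)\approx \delta^{-2+\frac{3d-4}{d^2-2}} .
\]
Thus hyperplane tessellations lose a power of $\delta$ in every such dimension. On $\mathbb S^2$ the number of bits drops from $\delta^{-4/3}$ to $\delta^{-1}$. The upper bound combines jittered sampling with a ranking rule. The lower bound, which has no logarithmic loss, extends the Fourier method of discrepancy theory from hemispheres to arbitrary sets.
\end{abstract}

\maketitle

\section{Introduction}

How many bits per point does it take to record the geometry of a sphere, if the distance between two points is to be read off by counting the bits in which their codes differ? The usual codes list the position of a point relative to a collection of hyperplanes. We determine the best exponent over all codes, and find that hyperplanes do not attain it.

Let $d\ge 2$. The sphere $\Sd\subset\R^{d+1}$ carries the normalized geodesic distance $d(x,y)=\pi^{-1}\arccos(x\cdot y)$. On the cube $H^N=\{-1,+1\}^N$, let $d_H(s,t)$ be the fraction of coordinates in which $s$ and $t$ differ. The error of a map $\varphi:\Sd\to H^N$ is
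\[
D(\varphi)=\sup_{x,y\in\Sd}\big|d_H(\varphi(x),\varphi(y))-d(x,y)\big| .
\]
The map is \emph{sign-linear} if $\varphi(x)=(\sgn (z_j\cdot x))_{j\le N}$ for some $z_1,\dots,z_N\in\Sd$.

\begin{definition}
Following \cite{BL1}, we say that $\varphi$ has the \emph{$\delta$-restricted isometry property} ($\delta$-RIP) if $D(\varphi)<\delta$. Let $N^*(d,\delta)$ be the least $N$ for which a $\delta$-RIP map $\Sd\to H^N$ exists, and let $N(d,\delta)$ be the least $N$ for which a sign-linear one exists.
\end{definition}

\begin{theorem}\label{t.main}
For every $d\ge2$ there are $c_d,C_d>0$ such that for $0<\delta<1/2$,
\[
c_d\,\delta^{-2+\frac{3d-4}{d^2-2}}\le N^*(d,\delta)\le C_d\,\delta^{-2+\frac{3d-4}{d^2-2}}\Big(\log\frac1\delta\Big)^{C_d}.
\]
\end{theorem}

The main theorem of \cite{BL1} is that $N(d,\delta)$ equals $\delta^{-2+2/(d+1)}$ up to a polylogarithmic factor. Since $\frac{3d-4}{d^2-2}>\frac2{d+1}$ for $d\geq 2$, the two quantities differ by a power of $\delta$. The first few exponents of $1/\delta$ are as follows.
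\[
\begin{array}{c|cccc|c}
d&2&3&4&5& d\to\infty\\ \hline
\text{sign-linear maps}&4/3&3/2&8/5&5/3&2-2/d+O(d^{-2})\\
\text{all maps}&1&9/7&10/7&35/23&2-3/d+O(d^{-2})
\end{array}
\]
In particular $\mathbb S^2$ costs no more bits than a single great circle, up to logarithms.

\subsection*{One-Bit Sensing}
Sign-linear measurements were introduced into compressed sensing in \cite{BB}. Plan and Vershynin \cite{PV} asked how many hyperplanes give the $\delta$-RIP on a subset of the sphere. For random hyperplanes this has been studied in \cite{OR,BL2,DMS,DS}, and on the whole sphere the power of $\delta$ is $\delta^{-2}$. The paper \cite{BL2} also uses nonlinear maps, obtained by first passing to a net, with the same power.

Lower bounds for nonlinear codes are known for finite sets in high dimension \cite{YCP,AK}. They concern a different regime, and do not detect a dimensional correction to the exponent. Noise shaping gives much faster decay of the error \cite{HS}, but there the Hamming metric is replaced by another decoder. For the Hamming metric in fixed dimension, we know of no earlier construction that improves on the exponent of \cite{BL1}.

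\subsection*{Geometric Interpretation}
A map to $H^N$ is a list of $N$ \emph{cuts}, that is, partitions of the sphere into two sets. Theorem \ref{t.main} tells how well the geodesic metric can be approximated by an average of $N$ cut metrics. Bending a cut has a price: a bent cut meets some geodesics too often, and this inflates distances. It also has a benefit: bent cuts can be spaced more evenly than great spheres. The exponent comes from balancing the two. Logarithmic errors for discrete substitutes of straight lines also occur in digital geometry \cite{CKNT}.

\medskip
We write $\sigma$ for normalized surface measure. Implicit constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$. The notation $a\lessapprox b$ means $a\lesssim b\,(\log N)^{C}$ with $C=C(d)$.

\subsection{A point of reference: wedge discrepancy}
The hyperplane $z^\perp$ separates $x$ and $y$ when $z$ lies in the wedge
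\[
W_{xy}=\{z\in\R^{d+1}:\ \sgn(z\cdot x)\ne\sgn(z\cdot y)\},
\]
and $\sigma(W_{xy}\cap \Sd)=d(x,y)$. So the error of a sign-linear map is the discrepancy of its normals with respect to wedges. Building on Beck \cite{Be} and Bl\"umlinger \cite{Bl}, the paper \cite{BL1} proves the following.

\begin{known}
Every sign-linear map $\varphi:\Sd\to H^N$ has $D(\varphi)\gtrsim N^{-\frac12-\frac1{2d}}$, and for $N\ge2$ some sign-linear map has $D(\varphi)\lesssim N^{-\frac12-\frac1{2d}}\sqrt{\log N}$.
\end{known}

The upper bound is obtained by jittered sampling: one random normal is drawn from each of $N$ small cells of equal area.

\subsection{Main results}
Put
\[
\kappa=\frac{d^2-2}{d(2d-3)},\qquad\text{so that}\qquad \frac1\kappa=2-\frac{3d-4}{d^2-2}.
\]
Theorem \ref{t.main} follows by inverting the next two estimates.

\begin{theorem}\label{t.err}
Let $d\ge2$.
\begin{description}
\item[Upper Bound] For all $N$ in an increasing sequence with bounded consecutive ratios, there is a map $\varphi:\Sd\to H^N$ with $D(\varphi)\lessapprox N^{-\kappa}$.
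\item[Lower Bound] For every $N$, every map $\varphi:\Sd\to H^N$ has $D(\varphi)\gtrsim N^{-\kappa}$.
\end{description}
\end{theorem}

For the upper bound we group jittered normals into $M^d$ cells with $m=N/M^d$ normals each. Within a cell, we do not ask which numbers $z_j\cdot x$ are positive. We give the bit $+1$ to the largest ones, and choose their number to be the expected number of positive ones. This removes almost all of the error, except in the roughly $M^{d-2}$ cells near $x^\perp\cap y^\perp$. Each of these contributes a fluctuation of size $m^{\frac12-\frac1{2d}}$ and a bias of size about $1$. Hence
\[
N\cdot D(\varphi)\lessapprox \big(M^{d-2}m^{1-\frac1d}\big)^{1/2}+M^{d-2},
\]
and the best choice of $M$ gives $\kappa$. This is carried out for $d\ge3$ in \S\ref{s.js}. For $d=2$ the rounding of the quotas to integers becomes the main error, and \S\ref{s.two} controls it with a tree. Ranking rules are familiar from winner-take-all hashing \cite{DSN}, and tree rounding from \cite{Sr}. What has to be shown here is that they bend the cuts very little.

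The lower bound is proved in \S\ref{s.low}. The cuts of a good map are nearly monotone along lines, hence close to hemispheres. This idea is used in the Heisenberg group by Cheeger, Kleiner and Naor \cite{CKN}. We then test the map against a function that lives on the gaps between the centers of these hemispheres. The main point is that the deviations from hemispheres cannot fill the gaps. We prove this with a decomposition into plates, in the spirit of \cite{SSS}.

We do not determine the logarithmic factor, or the dependence of the constants on $d$.

\section{Jittered sampling with quotas}\label{s.js}

In this section and the next, $N$ is large and $A=A(d)$ is a large constant. A quantity is \emph{negligible} if it is $O(N^{-A})$. An event holds \emph{with high probability} (w.h.p.) if it fails with negligible probability. We allow these bounds to lose a fixed power of $N$ finitely many times. Put $R=C\log N$, with $C$ large in terms of $A$ and $d$.

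We shall construct random subsets $S(x)$, $x\in\Sd$, of an $N$-element set. For each $x$, the set $S(-x)$ will almost surely be the complement of $S(x)$. For each fixed pair $x\ne y$ with $x\cdot y\ge0$ we shall have, w.h.p.,
\begin{equation}\label{e.goal}
\big|\,\#(S(x)\triangle S(y))-Nd(x,y)\big|\lessapprox N^{1-\kappa}.
\end{equation}
This suffices. Complementation extends \eqref{e.goal} to pairs with $x\cdot y<0$. By a union bound, some outcome satisfies it for all pairs in a $1/N$-net. Then let $\varphi(x)$ be the sign vector of $S(x')$, where $x'$ is a nearest point of the net.

For the fixed pair we write $\theta=|x-y|$ and $v=(x-y)/\theta$. Note that $|v\cdot x|=|v\cdot y|\le1/\sqrt2$.

\subsection{Smoothed cells and rounding}
Let $\zeta\in\R^{d+1}$ be a random vector with density proportional to $e^{-|\zeta|}$. Let $\Phi$ be the distribution function of $\zeta\cdot x$, for a unit vector $x$. The density $\Phi'$ is even and log-concave, and $\log\Phi'$ is $1$-Lipschitz. Hence $\Phi'\asymp\min(\Phi,1-\Phi)$.

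Fix a scale $M$. For $Q\subset\Sd$, let $\nu_Q$ be $N\sigma(Q)$ times the law of $Mc+\zeta$, where $c$ is uniform on $Q$ and independent of $\zeta$. These measures are additive in $Q$, and $\nu_{\Sd}$ is rotation invariant. Therefore
\begin{equation}\label{e.crofton}
\nu_{\Sd}(W_{xy})=Nd(x,y).
\end{equation}
Define
\[
F_Q(x,t)=\nu_Q\{Z:Z\cdot x>t\}=N\int_Q\Phi(Mc\cdot x-t)\,d\sigma(c),\qquad \phi_Q(x,t)=-\partial_tF_Q(x,t).
\]
The purpose of the smoothing is the regularity
\begin{equation}\label{e.reg}
\nu_Q(E+z)\le e^{|z|}\nu_Q(E),\qquad \phi_Q(x,t+s)\le e^{|s|}\phi_Q(x,t).
\end{equation}

With a further copy $\eta$ of $\zeta$, define the random rounding
\[
[a]_x=\lfloor a+\Phi(\eta\cdot x)\rfloor .
\]
It is monotone in $a$, equals $\lfloor a\rfloor$ or $\lceil a\rceil$, and has mean $a$. For integers $m$ we have $[m-a]_{-x}=m-[a]_x$ almost surely. Also
\begin{equation}\label{e.round}
\mathbb P\big([a]_x\ne[a]_y\big)\lesssim\theta,
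\end{equation}
because this event requires $|\eta\cdot x-t|\le\theta|\eta|$ for a number $t$ depending only on $a$.

\subsection{The construction}
Let $d\ge3$, let $M$ be a large integer, and put
\[
m=\lceil M^{d(d-2)/(d-1)}\rceil,\qquad N=mM^d .
\]
Then $m^{1-1/d}\asymp M^{d-2}\asymp N^{1-\kappa}$. By \cite{FS}, the sphere has a partition into $M^d$ cells $Q$ of equal measure and diameter $O(1/M)$. Choose $c_Q\in Q$.

We work in one cell and drop the index $Q$. The measure $\nu$ has mass $m$. All but a negligible part of it lies in the ball $B$ of radius $R$ about $Mc_Q$. Since $M\diam Q\lesssim1$,
\begin{equation}\label{e.haz}
\phi(x,t)\asymp\min\big(F(x,t),\,m-F(x,t)\big).
\end{equation}

\begin{lemma}\label{l.strat}
We can write $\nu=\nu_1+\dots+\nu_m$, with probability measures $\nu_j$, so that every hyperplane through the origin has the following property. With $\lessapprox m^{1-1/d}$ exceptions, each $\nu_j$ has negligible mass on one of its two sides.
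\end{lemma}

\begin{proof}
In the affine plane through $Mc_Q$ orthogonal to $c_Q$, take a cube of side $O(R)$ whose cone from the origin contains $B$. Cut it into subcubes of side $\asymp m^{-1/d}$. The density of $\nu$ is $O(me^{-|Z-Mc_Q|})$, so the cone over each subcube has mass $O(1)$.

List the subcubes so that consecutive ones share a face. In this order, divide the mass of the cones into $m$ equal portions, and add to each portion $1/m$ of the mass outside the cones. Each portion lies over a connected union of subcubes, and each subcube is used by $O(1)$ portions. A hyperplane meets $\lessapprox m^{1-1/d}$ subcubes.
\end{proof}

Choose independent points $Z_j$ with laws $\nu_j$, and an independent rounding. The \emph{quota} of $x$ is $n(x)=[F(x,0)]_x$. Let $S_Q(x)$ consist of the $n(x)$ indices $j$ with the largest values of $Z_j\cdot x$. We do this independently in all cells and let $S(x)$ be the disjoint union of the sets $S_Q(x)$. Since $n(-x)=m-n(x)$, the set $S(-x)$ is the complement of $S(x)$.

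We now fix notation for the analysis of one cell. Write $X=Z\cdot x$ and $Y=Z\cdot y$, and let $X_j,Y_j$ be the values at $Z_j$. Put
\[
s=\sgn(X-Y),\qquad h=|Mc_Q\cdot v|,\qquad \phi_x=\phi(x,0),\qquad w=\frac{x+y}{1+x\cdot y}.
\]
Then $|w|\le\sqrt2$, and translation by $tw$ adds $t$ to both $X$ and $Y$.

With high probability, all $Z_j$ lie in $B$, and
\begin{equation}\label{e.bern}
\big|\#\{j:Z_j\in E\}-\nu(E)\big|\lesssim\sqrt{R\,\nu(E)}+R
\end{equation}
for all sets $E$ obtained by confining $X$, $Y$ and $X-Y$ to intervals. This follows from Bernstein's inequality and a union bound over the intervals whose endpoints are quantiles of order $i/m$. Also, w.h.p., $n(x)$ equals $0$ or $m$ if $F(x,0)$ is negligibly close to that value, and likewise for $y$. We call the intersection of these events the \emph{good event}.

Choose a threshold $\tau_x$ with $S_Q(x)=\{j:X_j>\tau_x\}$. By \eqref{e.haz} and \eqref{e.bern}, on the good event
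\begin{equation}\label{e.slab}
\#\{j:X_j\text{ lies between }0\text{ and }\tau_x\}+\nu\{X\text{ lies between }0\text{ and }\tau_x\}\lesssim\sqrt{R\phi_x}+R .
\end{equation}
Call $x$ \emph{dense} if $\phi_x\ge C_1R$, where $C_1$ is a large constant. In that case \eqref{e.reg} and \eqref{e.slab} give
\begin{equation}\label{e.tau}
|\tau_x|\lesssim\sqrt{R/\phi_x},\qquad |\tau_x|\le1 .
\end{equation}

We also use a leave-one-out description of $S_Q(x)$. Let $a_j$ be the $n(x)$-th largest of the numbers $X_i$ with $i\ne j$, allowing the values $\pm\infty$. Then $j\in S_Q(x)$ exactly when $X_j>a_j$, and $a_j$ is independent of $Z_j$. Each $a_j$ is one of the two endpoints of the gap that separates the $n(x)$ largest $X_i$ from the others. On the good event, the slab corresponding to this gap has measure $O(R)$.

Finally, call $j$ \emph{wrong} if $j\in S_Q(x)\setminus S_Q(y)$ and $X_j<Y_j$, or if $j\in S_Q(y)\setminus S_Q(x)$ and $Y_j<X_j$. Let $\mathrm{wr}$ be the number of wrong indices, and put
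\[
L(x)=\sum_{j\in S_Q(x)}s(Z_j)-\int_{X>0}s\,d\nu,\qquad L(y)=\sum_{j\in S_Q(y)}s(Z_j)-\int_{Y>0}s\,d\nu .
\]
The error in the cell is then
\begin{equation}\label{e.split}
\#(S_Q(x)\triangle S_Q(y))-\nu(W_{xy})=L(x)-L(y)+2\,\mathrm{wr}.
\end{equation}

\subsection{The linear terms}

\begin{lemma}\label{l.lin}
We have $|L(x)|\lessapprox m^{\frac12-\frac1{2d}}$ w.h.p., and $|\E L(x)|\lessapprox1$. If $h>R$, then $|L(x)|\le2$ w.h.p., and $\E L(x)$ is negligible. The same holds for $L(y)$.
\end{lemma}

\begin{proof}
If $h>R$, then $s$ is constant on $B$. So w.h.p.\ $L(x)=\pm(n(x)-F(x,0))$ up to a negligible term, with a deterministic sign. This proves the last claim.

In general, let $L_0$ be defined like $L(x)$, with $\{j:X_j>0\}$ in place of $S_Q(x)$. Then $\E L_0=0$ and $|L(x)-L_0|\le|n(x)-\#\{j:X_j>0\}|$. Both $L_0$ and $\#\{j:X_j>0\}$ are sums of independent bounded variables, with variance $\lessapprox m^{1-1/d}$ by Lemma \ref{l.strat}. Bernstein's inequality gives the first claim.

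If $x$ is not dense, then $|L(x)-L_0|\lesssim R$ w.h.p.\ by \eqref{e.slab}, which bounds the mean. Suppose that $x$ is dense. Let $\bar s$ be the conditional mean of $s$ under $\nu$, given $X=0$. The leave-one-out description gives
\[
\E\sum_{j\in S_Q(x)}(s(Z_j)-\bar s)=\sum_j\E\int_{X>a_j}(s-\bar s)\,d\nu_j=\E\int_{X>\tau_x}(s-\bar s)\,d\nu+O(R).
\]
Translation by $tw$ preserves $s$, and for $|t|\le 1$ it changes the density of $\nu$ by a factor $1+O(|t|)$. So the integral of $s-\bar s$ over the slab between $0$ and $\tau_x$ is $O(\phi_x\tau_x^2)$, which is $O(R)$ by \eqref{e.tau}. We may therefore replace $\tau_x$ by $0$ in the last integral. It remains to note that $\bar s\,n(x)=\bar s\,F(x,0)+O(1)$.
\end{proof}

\subsection{The wrong indices}

\begin{lemma}\label{l.wr}
We have $\mathrm{wr}\lessapprox1$ w.h.p., and $\E\,\mathrm{wr}\lessapprox1/(1+h)$.
\end{lemma}

\begin{proof}
We work on the good event, and assume by symmetry that $\phi_x\le\phi_y$. Let $I$ be the closed interval between $\tau_x$ and $\tau_y$, and let $\Delta$ be its length. A wrong index has $X_j,Y_j\in I$.

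If some $X_j<-2R$, then $X<0$ on $B$, and so $n(x)=0$. From this and the three symmetric statements, a wrong index has $|X_j|,|Y_j|\le2R$. We may thus assume $\theta h\le6R$. Put $G=\theta(h+R)$, so that $G\lesssim R$. On $B$ we have $|X-Y|\le G$, and also $|X-Y|\ge G/3$ if $h\ge2R$.

\smallskip
\emph{Case 1: $x$ is not dense.} A wrong index belongs to the slab \eqref{e.slab} for $x$ or for $y$. So $\mathrm{wr}\lesssim R$ if $y$ is not dense. If $y$ is dense, then $|\tau_y|\le 1$, and a wrong index either belongs to the slab for $x$ or has $|X_j|\le1$. Since $\nu\{|X|\le1\}\lesssim\phi_x\lesssim R$, we again get $\mathrm{wr}\lesssim R$.

\smallskip
\emph{Case 2: $x$ and $y$ are dense.} We first show that
\begin{equation}\label{e.Delta}
\phi_x\Delta\lesssim\sqrt{R\phi_xG}+R .
\end{equation}
For $G\ge1$ this follows from \eqref{e.tau}. For $G\le1$, put $t=\tau_y$ and
\[
E_t^+=\{Y\le t<X\},\qquad E_t^-=\{X\le t<Y\}.
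\]
These sets are the translates of $E_0^\pm$ by $tw$. Up to a negligible term, $\nu(E_0^\pm)\le\nu\{|X|\le G\}\lesssim\phi_xG$. By \eqref{e.reg} and \eqref{e.bern},
\[
\#\{j:X_j>t\}-n(y)=\nu(E_0^+)-\nu(E_0^-)+O\big(|t|\phi_xG+\sqrt{R\phi_xG}+R\big).
\]
Here $\nu(E_0^+)-\nu(E_0^-)=n(x)-n(y)+O(1)$, and $|t|\phi_xG\lesssim\sqrt{R\phi_xG}$ by \eqref{e.tau}. So the number of $X_j$ in $I$ is $O(\sqrt{R\phi_xG}+R)$. Since $\nu\{X\in I\}\asymp\phi_x\Delta$, another use of \eqref{e.bern} gives \eqref{e.Delta}.

The wrong points lie in $E=\{X\in I,\ |X-Y|\le\Delta\}$. Suppose that $h<2R$. There is a unit vector orthogonal to $x$ along which $X-Y$ changes at a rate $\asymp\theta$. Translating $E$ in this direction and using \eqref{e.reg}, we get
\[
\nu(E)\lesssim\phi_x\Delta\min(1,\Delta/\theta).
\]
By \eqref{e.Delta}, either $\phi_x\Delta\lesssim R$ or $\phi_x\Delta^2\lesssim RG\lesssim R^2\theta$. Hence $\nu(E)\lesssim R^2$, and $\mathrm{wr}\lesssim R^2$.

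Suppose that $h\ge2R$. Then $E$ misses $B$ unless $\Delta\ge G/3$. In that case \eqref{e.Delta} gives $\phi_xG\lesssim\phi_x\Delta\lesssim R$, and so $\mathrm{wr}\lesssim R$. This proves the first claim.

\smallskip
\emph{The mean.} We may assume $h>R^3$. The two cases show that $\mathrm{wr}=0$ w.h.p., unless
\begin{equation}\label{e.sparse}
(\phi_x+R)\,G\lesssim R^2 .
\end{equation}
So assume \eqref{e.sparse}. Replacing $(x,y)$ by $(-x,-y)$ if necessary, assume also that $X>Y$ on $B$. Then $F(x,0)\ge F(y,0)$ up to a negligible term. By \eqref{e.round}, the event $n(x)<n(y)$ has probability $O(\theta)$ plus a negligible term. It contributes $\lessapprox\theta+1/N\lessapprox1/h$ to the mean.

Suppose that $n(x)\ge n(y)$, and let $b_j$ be the analogue of $a_j$ for $y$. Then $a_j\le b_j+\max_B(X-Y)$. A wrong index has $Y_j>b_j$ and $X_j\le a_j$. The oscillation of $X-Y$ on $B$ is $2\theta R\lesssim1$, so
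\[
a_j-2\theta R<X_j\le a_j .
\]
By independence, the expected number of such $j$ is $\E\sum_j\nu_j\{a_j-2\theta R<X\le a_j\}$. The numbers $a_j$ take at most two finite values $a$. On the good event each of them has $\phi(x,a)\lesssim\phi_x+R$, by \eqref{e.haz} and \eqref{e.slab}. So the expectation is $O(\theta R(\phi_x+R))$, up to a negligible term. By \eqref{e.sparse} this is $O(R^3/h)$.
\end{proof}

\subsection{Proof of the upper bound for $d\ge3$}
If $|Mc_Q\cdot x|>R$ and $|Mc_Q\cdot y|>R$, then the left side of \eqref{e.split} is negligible w.h.p. There are $\lessapprox M^{d-1}$ other cells. For $H\ge1$, the number of them with $h\le H$ is $\lessapprox HM^{d-2}$, because $v^\perp$ is transversal to $x^\perp$ and to $y^\perp$.

The cells are independent. All our variables are $O(m)$, so truncating them at their high probability bounds changes their means negligibly. By Lemma \ref{l.lin} and Hoeffding's inequality, the sum of $L(x)-L(y)$ over these cells is w.h.p.
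\[
\lessapprox M^{\frac{d-1}2}+M^{d-2}+\big(M^{d-2}m^{1-\frac1d}\big)^{1/2}\lesssim M^{d-2}.
\]
The last step uses $d\ge3$. By Lemma \ref{l.wr} and a dyadic decomposition in $h$, the sum of $\E\,\mathrm{wr}$ is $\lessapprox M^{d-2}$. By Bernstein's inequality, the sum of $\mathrm{wr}$ obeys the same bound w.h.p. Together with \eqref{e.crofton} and \eqref{e.split}, this proves \eqref{e.goal}. \qed

\section{The two-dimensional sphere}\label{s.two}

Let $d=2$, so that $\kappa=1$. Take $N=6\cdot4^J$ and $M=\sqrt N$. We need a binary tree of connected sets $Q\subset\mathbb S^2$, each the disjoint union of its two children. The root is $\mathbb S^2$, the leaves have measure $1/N$, and $\diam Q\asymp\sigma(Q)^{1/2}$.

To obtain it, project the six faces of a cube onto the sphere. Each face is the image of a square under a bi-Lipschitz map that takes area to a multiple of $\sigma$; the triangular rearrangement of the smooth positive density gives such a map. Halve the squares alternately in the two directions, and join the six faces into connected groups at the top of the tree. The depth is $O(R)$.

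\subsection{Quotas on a tree}
We define integers $n_Q(x)\in[0,N\sigma(Q)]$ and thresholds $\tau_Q(x)\in[-\infty,\infty]$, related by
\[
F_Q(x,\tau_Q(x))=n_Q(x).
\]
At the root, $n_Q(x)=N/2$ and $\tau_Q(x)=0$. If $Q$ has children $Q'$ and $Q''$, we put
\[
n_{Q'}(x)=\big[F_{Q'}(x,\tau_Q(x))\big]_x,\qquad n_{Q''}(x)=n_Q(x)-n_{Q'}(x),
\]
with an independent rounding at each node. Thus the quota of either child is an unbiased rounding of its share at the threshold of the parent. Let $S(x)$ be the set of leaves with quota $1$. By induction, $n_Q(-x)=N\sigma(Q)-n_Q(x)$ almost surely, so $S(-x)$ is the complement of $S(x)$.

Both children's functions $F(x,\cdot)$ are decreasing, so the difference $|n_Q(x)-F_Q(x,0)|$ grows by at most $1$ from a parent to a child. Hence
\begin{equation}\label{e.tree}
|n_Q(x)-F_Q(x,0)|\lesssim R\qquad\text{for all }Q.
\end{equation}

\begin{lemma}\label{l.tree}
With high probability, all finite thresholds $\tau_Q(x)$ are $O(R^2)$. Moreover, w.h.p., every leaf on which $Mc\cdot x\ge R^3$ has quota $1$, and every leaf on which $Mc\cdot x\le-R^3$ has quota $0$.
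\end{lemma}

\begin{proof}
Let $Q'$ be either child of $Q$, and suppose that $\tau_{Q'}(x)$ is finite. The range of $Mc\cdot x$ on $Q'$ is an interval $I$. On $I$ we have $\phi_{Q'}(x,\cdot)\gtrsim1$, since each leaf has mass $1$ and diameter $O(1/M)$. Outside the $R$-neighborhood of $I$, the function $F_{Q'}(x,\cdot)$ is negligibly close to $0$ or to $N\sigma(Q')$. So $\tau_{Q'}(x)$ lies in this neighborhood, and w.h.p.\ so does $\tau_Q(x)$. The values of $F_{Q'}$ at these two thresholds differ by at most $1$. Hence $|\tau_{Q'}(x)-\tau_Q(x)|\lesssim R$, which proves the first claim.

Suppose that a leaf with $Mc\cdot x\ge R^3$ has quota $0$. Let $Q'$ be the highest node containing it that has quota $0$. The parent $Q$ of $Q'$ has a finite threshold, which is $O(R^2)$. So $F_{Q'}(x,\tau_Q(x))$ is at least $1$, up to a negligible term. It is rounded to $0$ with negligible probability. The other sign is symmetric.
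\end{proof}

\subsection{Proof of the upper bound for $d=2$}
Put $\Delta_Q=n_Q(x)-n_Q(y)$, so that $\#(S(x)\triangle S(y))$ is the sum of $|\Delta_Q|$ over the leaves. The \emph{gain} at an internal node is
\[
g_Q=|\Delta_{Q'}|+|\Delta_{Q''}|-|\Delta_Q|\ge0 .
\]
Say that $Q$ is \emph{near} $u^\perp$ if $|Mc\cdot u|\le R^3$ for some $c\in Q$. Call $Q$ \emph{singular} if it is near $v^\perp$ and near at least one of $x^\perp$, $y^\perp$. By transversality there are $\lessapprox1$ singular nodes. So the maximal nonsingular nodes and the singular leaves form a partition of the sphere into $\lessapprox1$ sets.

If $Q$ is nonsingular, then outside a set of negligible $\nu_Q$-measure, either $Z\cdot v$ has constant sign, or each of $Z\cdot x$ and $Z\cdot y$ has. Hence $|F_Q(x,0)-F_Q(y,0)|=\nu_Q(W_{xy})+O(1)$, and this is also true for leaves. By \eqref{e.crofton} and \eqref{e.tree}, the sum of $|\Delta_Q|$ over the partition differs from $Nd(x,y)$ by $\lessapprox1$. It remains to prove that the total gain at the nonsingular nodes is $\lessapprox1$ w.h.p.

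By Lemma \ref{l.tree}, we need only consider nodes that are near both $x^\perp$ and $y^\perp$, and so not near $v^\perp$. On such a node $c\cdot(x-y)$ has constant sign, and \eqref{e.tree} gives $g_Q\lesssim R$. Put
\[
h=\inf_{c\in Q}|Mc\cdot v|,\qquad s=M\diam Q\gtrsim1 .
\]
Condition on the roundings at the ancestors of $Q$. Write $\tau_x,\tau_y$ for the two thresholds at $Q$, and suppose that each is infinite or $O(R^2)$. We claim that
\begin{equation}\label{e.gain}
\E\, g_Q\lessapprox\min(1,s/h).
\end{equation}

We may assume $s\le h/R^3$. As $Q$ is near both circles, $\theta h\le2R^3+s$, so $\theta\lessapprox s/h$. By \eqref{e.round}, we may therefore use the rounding $[\,\cdot\,]_x$ for both $x$ and $y$ at this node. Let
\[
a'=F_{Q'}(x,\tau_x)-F_{Q'}(y,\tau_y),
\]
and define $a''$ in the same way. Now $\Delta_{Q'}$ is an unbiased rounding of $a'$, and $\Delta_{Q''}$ is one of $a''$. So the expected gain is $|a'|+|a''|-|a'+a''|$.

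This vanishes unless both thresholds are finite and the function $Mc\cdot(x-y)-(\tau_x-\tau_y)$ changes sign on $Q$. In that case $\theta h\le|\tau_x-\tau_y|\lesssim R^2$, and the function is bounded on $Q$ by $\theta s\le1$. One of the thresholds, say $\tau_x$, has absolute value at least $\theta h/2$. By \eqref{e.reg} and \eqref{e.tree},
\[
|a'|+|a''|\lesssim\theta s\,\phi_Q(x,\tau_x),\qquad \min(1,\theta h)\,\phi_Q(x,\tau_x)\lesssim R .
\]
Together these give $|a'|+|a''|\lesssim R^3s/h$, which proves \eqref{e.gain}.

At a given level of the tree, the number of nodes near $x^\perp$ with $h\le H$ is $\lessapprox1+H/s$. So the bounds \eqref{e.gain} add up to $\lessapprox1$. Reveal the roundings from the root down, discarding any node whose thresholds violate Lemma \ref{l.tree}. The gains are nonnegative and $O(R)$, and their conditional means have sum $\lessapprox1$. Hence $\E\exp(R^{-1}\sum g_Q)\le\exp(R^{O(1)})$. By Markov's inequality, $\sum g_Q\lessapprox1$ w.h.p. This proves \eqref{e.goal}. \qed

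\section{The lower bound}\label{s.low}

Hamming distances are multiples of $1/N$, so $D(\varphi)\ge1/(2N)$. This settles the case $d=2$, and lets us assume that $d\ge3$ and that $N$ is large. We may also assume that $\varphi$ is measurable, since composing with the nearest point map to a fine net at most triples the error.

Let $\delta=D(\varphi)$. With a large constant $A=A(d)$ to be chosen, put
\[
\rho=A^2N^{1/d},\qquad \ell\asymp\rho^{\frac{d-2}{2d-3}}\ \text{ a power of two},\qquad M=\rho/\ell .
\]
The implicit constants below do not depend on $A$. Write $\delta=\varepsilon\rho^{-d\kappa}$. The choice of $\ell$ gives
\begin{equation}\label{e.par}
\delta\rho^2\ell^{d-2}\asymp\varepsilon,\qquad \delta\rho^{\frac{d+2}2}\ell^{-\frac12}\asymp\varepsilon .
\end{equation}
We assume $\varepsilon\le1$ and prove that $\varepsilon\gtrsim1$.

Extend the coordinates $f_1,\dots,f_N$ of $\varphi$ to functions on $\R^{d+1}$ that are homogeneous of degree zero. In this section $X,Y,Z,V$ denote points of $\R^{d+1}$, and $H_u(X)=\sgn(u\cdot X)$. The bound on the error says that
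\begin{equation}\label{e.hyp}
\Big|\avg_jf_j(X)f_j(Y)-\int H_u(X)H_u(Y)\,d\sigma(u)\Big|\le2\delta .
\end{equation}
Fix a smooth radial function $0\le\gamma_0\le1$ that equals $1$ for $|X|\le1$ and $0$ for $|X|\ge2$.

\subsection{The cuts are close to hemispheres}
Choose $u_j\in\Sd$ so that $\int f_j(x)\,x\,d\sigma(x)$ is a nonnegative multiple of $u_j$. Put
\[
H_j=H_{u_j},\qquad r_j=f_j-H_j,\qquad \delta_j=\int_{\Sd}|u_j\cdot x|\,|r_j(x)|\,d\sigma(x).
\]
A pair $(X,X+V)$ is \emph{wrong} for $j$ if $(f_j(X+V)-f_j(X))\,(u_j\cdot V)<0$. For $V$ uniform in the ball of radius $\lambda$, let
\[
W_j(\lambda)=\int_{|X|\le4}\mathbb P_V\big((X,X+V)\text{ is wrong for }j\big)\,dX .
\]

\begin{lemma}\label{l.mono}
We have $\avg_j\delta_j\lesssim\delta$, and $\avg_jW_j(\lambda)\lesssim\delta$ for all $0<\lambda\le1$.
\end{lemma}

\begin{proof}
Let $c_*=\int|u\cdot x|\,d\sigma(x)$. The vector $\int f_j(x)x\,d\sigma$ has length $c_*-\delta_j\ge0$. Integrating \eqref{e.hyp} against $x\cdot y$ on $\Sd\times\Sd$ gives $\avg_j(c_*-\delta_j)^2\ge c_*^2-2\delta$. Hence $c_*\avg_j\delta_j\le2\delta$.

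Next, almost everywhere,
\[
|f_j(X+V)-f_j(X)|=\big(f_j(X+V)-f_j(X)\big)\sgn(u_j\cdot V)+4\cdot\mathbf 1_{\text{wrong}} .
\]
Integrate against $\gamma_0(X/4)$, average in $V$, and subtract the same identity for $H_j$, which has no wrong pairs. By \eqref{e.hyp} and rotation invariance, the left side then has average $O(\delta)$ over $j$. The first term on the right becomes $\int r_j\psi_j$, where
\[
\psi_j(X)=\E_V\,\gamma_0\big((X-V)/4\big)\sgn(u_j\cdot V).
\]
This function is Lipschitz, has bounded support, and is odd under reflection in $u_j^\perp$. So $|\psi_j(X)|\lesssim|u_j\cdot X|$, and $|\int r_j\psi_j|\lesssim\delta_j$.
\end{proof}

We shall use $\delta_j$ through the inequality
\begin{equation}\label{e.band}
\int_{|u\cdot\xi|\le t}|\widehat g(\xi)|^2\,d\xi\lesssim t\,\|g\|_\infty\int|u\cdot X|\,|g(X)|\,dX .
\end{equation}
To prove it, apply Plancherel's theorem on $u^\perp$ for each value of $u\cdot\xi$. Then use, on each line parallel to $u$, the bound $(\int|g|\,ds)^2\le4\|g\|_\infty\int|s|\,|g|\,ds$.

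\subsection{A test form}
Fix a nonnegative $\beta\in C_c^\infty(1,2)$. For a bounded odd function $b$ on $\Sd$ and $t>0$, define
\[
\Psi_t[b](X)=\int_{\R^{d+1}}b(\xi/|\xi|)\,\beta(|\xi|/t)\sin(\xi\cdot X)\,d\xi .
\]
Its Fourier transform is a constant multiple of $b(\xi/|\xi|)\beta(|\xi|/t)$. The Fourier transform of $H_u$ is a multiple of $\mathrm{p.v.}\,1/s$ on the line $\{su\}$. So we can normalize $\beta$ to have
\[
\langle H_u,\Psi_t[b]\rangle=b(u)\qquad\text{for smooth odd }b .
\]
In polar coordinates, $\Psi_t[b](X)=t^{d+1}\int b(z)\beta_0(tz\cdot X)\,d\sigma(z)$ with a Schwartz function $\beta_0$. If $|b|\le1$ and $b$ is supported within distance $\alpha$ of two antipodal points, it follows that
\begin{equation}\label{e.sup}
|\Psi_t[b](X)|\lesssim\min\big(t^{d+1}\alpha^d,\ t^d\alpha^{d-1}/|X|\big).
\end{equation}

Let $\psi$ be the indicator of the set of $z\in\Sd$ at distance at least $A/\rho$ from all the points $\pm u_j$. The complement has measure $O(A^{-d})$, so $\int\psi\,d\sigma\ge1/2$ for large $A$.

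Take a maximal symmetric $1/M$-separated set $\{\pm p\}$, and a partition of the sphere into sets $\pm Q_p$ with $Q_p\subset B(p,1/M)$. Let $w_p$ be smooth and odd, with $|w_p|\le1$, equal to $1$ on $B(p,2/M)$, and supported in $\pm B(p,3/M)$. We take its derivatives of order $i$ to be $O_i(M^i)$. Put
\[
b_p=\psi\,(\mathbf 1_{Q_p}-\mathbf 1_{-Q_p}),\qquad \Psi_p=\Psi_\rho[b_p],\qquad\Theta_p=\Psi_M[w_p],
\]
and define the bilinear form
\[
B(f,g)=\sum_p\langle\gamma_0f,\Psi_p\rangle\,\langle g,\Theta_p\rangle .
\]

The functions $\Psi_p$ are orthogonal, with $\|\Psi_p\|_2^2\lesssim\rho^{d+1}M^{-d}$. Let $\omega(Y)=(1+|Y|^2)^{-d-2}$. Each derivative of $\widehat\Theta_p$ is bounded, uniformly in $M$. So the functions $\Theta_p/\omega$ have bounded Fourier transforms, supported on sets of measure $O(M)$ with bounded overlap. By Cauchy--Schwarz and orthogonality, the kernel of $B$ satisfies
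\begin{equation}\label{e.ker}
\Big\|\gamma_0(X)\sum_p\Psi_p(X)\Theta_p(Y)\Big\|_1\lesssim\Big(\sum_p\|\Psi_p\|_2^2\,\|\Theta_p/\omega\|_2^2\Big)^{1/2}\lesssim\rho^{\frac{d+2}2}\ell^{-\frac12}.
\end{equation}

\begin{lemma}\label{l.gap}
If $A$ and then $N$ are large enough, then
\[
\avg_j\big(B(f_j,f_j)-B(H_j,H_j)\big)\ge\tfrac14-O(\varepsilon).
\]
\end{lemma}

\begin{proof}
Write $\langle\gamma_0H_u,\Psi_\rho[b]\rangle=\int b(z)P(z,u)\,d\sigma(z)$, where $P$ is an odd function of $z\cdot u$. Let $\xi_\perp$ be the component of $\xi$ orthogonal to $u$. Integration by parts gives
\[
|\widehat{\gamma_0H_u}(\xi)|\lesssim(1+|u\cdot\xi|)^{-1}(1+|\xi_\perp|)^{-d-2},
\]
and therefore
\begin{equation}\label{e.P}
|P(z,u)|\lesssim\rho^d\big(1+\rho\dist(z,\pm u)\big)^{-d-1}.
\end{equation}
We have
\[
B(H_u,H_u)=\int\psi(z)\,w(z,u)\,P(z,u)\,d\sigma(z),\qquad w(z,u)=\sum_pw_p(u)(\mathbf 1_{Q_p}-\mathbf 1_{-Q_p})(z).
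\]
Here $|w|\le1$, and $w(z,u)=\pm1$ when $|z\mp u|\le1/M$. By \eqref{e.P} and the choice of $\psi$, we get $|B(H_j,H_j)|\lesssim1/A$ for every $j$.

Now take $b(z)=z\cdot u$. By scaling, $\langle\gamma_0H_u,\Psi_\rho[b]\rangle\to b(u)=1$ as $\rho\to\infty$. By symmetry, $\int(z\cdot u)P(z,u)\,d\sigma(u)=1+o(1)$. By \eqref{e.P}, replacing $z\cdot u$ with $w(z,u)$ changes this integral by $O(M^{-2}+\ell^{-1})$. Hence
\[
\int B(H_u,H_u)\,d\sigma(u)\ge\tfrac12-o(1).
\]
By \eqref{e.hyp}, \eqref{e.ker} and \eqref{e.par}, this integral differs from $\avg_jB(f_j,f_j)$ by $O(\varepsilon)$.
\end{proof}

It remains to show that each term of
\[
B(f_j,f_j)-B(H_j,H_j)=B(H_j,r_j)+B(r_j,r_j)+B(r_j,H_j)
\]
has average $O(\sqrt\varepsilon)$. Applying \eqref{e.band} to $\omega r_j$ and to $\gamma_0r_j$, we get
\[
\sum_p|\langle r_j,\Theta_p\rangle|^2\lesssim M^2\delta_j,\qquad\sum_p|\langle\gamma_0r_j,\Psi_p\rangle|^2\lesssim\rho^{d+2}M^{-d}\delta_j .
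\]
Also $\sum_p|\langle\gamma_0H_j,\Psi_p\rangle|\lesssim1$ by \eqref{e.P}. Therefore
\[
|B(H_j,r_j)|\lesssim M\sqrt{\delta_j},\qquad|B(r_j,r_j)|\lesssim\rho^2\ell^{\frac{d-2}2}\delta_j .
\]
By Lemma \ref{l.mono} and \eqref{e.par}, both have average $O(\sqrt\varepsilon)$.

The remaining term is $B(r_j,H_j)=\sum_pw_p(u_j)\langle\gamma_0r_j,\Psi_\rho[b_p]\rangle$. For each $j$ it has $O(1)$ nonzero summands. Let $\gamma(X)=\gamma_0(X)-\gamma_0(2X)$, which is supported in $1/2\le|X|\le2$. Since $r_j$ is homogeneous, a dyadic decomposition and rescaling give
\[
\langle\gamma_0r_j,\Psi_\rho[b_p]\rangle=\langle\gamma_0r_j,\Psi_M[b_p]\rangle+\sum_{t=2M,\,4M,\,\dots,\,\rho}\langle\gamma r_j,\Psi_t[b_p]\rangle .
\]
The first term is $O(M\sqrt{\delta_j})$ by \eqref{e.band}. So the lower bound follows by summing the next estimate over $t$.

\begin{proposition}\label{p.main}
For $M\le t\le\rho$,
\[
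\avg_j\sum_p|w_p(u_j)|\,\big|\langle\gamma r_j,\Psi_t[b_p]\rangle\big|\lesssim\sqrt\varepsilon\;t/\rho .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{p.main}}
Fix $j$ and $p$ with $w_p(u_j)\ne0$, and write $u=u_j$, $f=f_j$, $r=r_j$ and $\Psi=\Psi_t[b_p]$. The transform $\widehat\Psi$ is bounded and supported where $|\xi|\asymp t$ and $|\xi_\perp|\lesssim t/M$. Make a smooth Littlewood--Paley decomposition in $\xi_\perp$:
\[
\Psi=\Pi_{\le k_0}\Psi+\sum_k\Pi_k\Psi .
\]
Here $k_0$ is a large constant, $k$ runs over the powers of two with $k_0<k\lesssim t/M$, and $\Pi_k$ has symbol supported in $k/2\le|\xi_\perp|\le2k$.

The first piece has $L^2$ norm $O(\sqrt t)$. By \eqref{e.band} it contributes $O(t\sqrt{\delta_j})$, with average $O(\sqrt\varepsilon\,t/\rho)$. We shall show that the average contribution of $\Pi_k\Psi$ is at most a constant times
\begin{equation}\label{e.k}
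t^2\delta k^{d-2}+t\sqrt{\delta k^{d-2}}\;\big(1+\delta t^{\frac{d+2}2}k^{-\frac12}\big)^{1/2}.
\end{equation}
Since $d\ge3$ and $k\lesssim\ell$, \eqref{e.par} shows that \eqref{e.k} is $O(\sqrt\varepsilon\,(t/\rho)(k/\ell)^{1/4})$. Summing over $k$ then proves the proposition. From now on $k$ is fixed, and $\alpha=k/t\lesssim1/M$.

\medskip
\emph{Step 1. Reduction to oscillation parallel to the cut.}
Let $\chi$ be a smooth radial probability density on the unit ball of $\R^d$. Let $T$ be convolution along $u^\perp$ with $k^d\chi(k\,\cdot)$. The symbol of $I-T$ does not vanish on the support of the symbol of $\Pi_k$. So we can write $\Pi_k\Psi=(I-T)\Psi'$, where $\Psi'$ is obtained from $\Psi$ by a smooth multiplier adapted to the region $|u\cdot\xi|\lesssim t$, $|\xi_\perp|\le2k$. In particular $\|\Psi'\|_2^2\lesssim tk^d$.

Since $TH_u=H_u$, we have
\[
(I-T)(\gamma r)=\gamma\,(I-T)f+r',\qquad|r'|\lesssim k^{-1}\,T\big(|r|\mathbf 1_{|X|\le3}\big).
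\]
By \eqref{e.band}, $|\langle r',\Psi'\rangle|\lesssim t\sqrt{\delta_jk^{d-2}}$, whose average is covered by \eqref{e.k}. It remains to estimate
\begin{equation}\label{e.osc}
\int|\gamma|\,|f-Tf|\,|\Psi'|\,dX .
\end{equation}

We dominate $\Psi'$ by functions that do not depend on $j$. Let $q$ range over a maximal $\alpha/4$-separated subset of $\Sd$, and let $\mathbf 1_q$ be the indicator of the $5\alpha$-neighborhood of $\pm q$. Put
\[
G_q=\Omega_q*\sum_p\big|\Psi_t[b_p\mathbf 1_q]\big|^2,\qquad\Omega_q(X)=tk^d\big(1+t|q\cdot X|+k|X|\big)^{-d-3}.
\]
Choose $q=q(j)$ with $|q-u|\le\alpha/4$. Then $\Psi'$ is the convolution of $\Psi_t[b_p\mathbf 1_q]$ with a kernel that is $O(\Omega_q)$. Since $\int\Omega_q\lesssim1$, we get $|\Psi'|^2\lesssim G_q$.

The function $G_q$ changes by a bounded factor under translations by $V$ with $t|u\cdot V|+k|V|\lesssim1$. With $\mathcal A=\{1/4\le|Z|\le3\}$, we also have
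\begin{equation}\label{e.G}
\sum_q\|G_q\|_1\lesssim t^{d+1},\qquad\sup_{\mathcal A}G_q\lesssim(tk^{d-1})^2 .
\end{equation}
The first bound is Plancherel's theorem. For the second, note that $O(1)$ values of $p$ contribute to $G_q$. Use the second estimate of \eqref{e.sup} for $|X|\ge1/8$. For $|X|<1/8$ use the first, together with $\int_{|Y|\ge1/8}\Omega_q\lesssim k^{-2}$.

\medskip
\emph{Step 2. A dichotomy on each plate.}
For $Z\in\mathcal A$ and $|s|\le6$, let $\mu(s)$ be the fraction of the disc
\[
\{Z+(s/t)u+V:\ V\in u^\perp,\ |V|\le2/k\}
\]
on which $f=+1$. These discs fill a plate centered at $Z$. Put
\[
o(Z)=\int_{-1}^1\mu(s)(1-\mu(s))\,ds,\qquad e(Z)=\iint_{-6<s<s'<6}\mu(s)(1-\mu(s'))\,ds\,ds' .
\]
The first quantity measures the oscillation of $f$ parallel to $u^\perp$. By Fubini's theorem and the slow variation of $G_q$, the integral \eqref{e.osc} is at most a constant times $\int_{\mathcal A}o\,G_q^{1/2}$.

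The second quantity is comparable to the probability that two random points of the plate form a wrong pair. Their difference has density $O(tk^d)$ on a ball of radius $O(1/k)$. By Lemma \ref{l.mono},
\begin{equation}\label{e.e}
\avg_j\int_{\mathcal A}e(Z)\,dZ\lesssim t\delta/k .
\end{equation}
Directly from the definitions,
\begin{equation}\label{e.oe}
o^2\le2e,\qquad o\cdot\Big(\int_{-6}^{-1}\mu+\int_1^6(1-\mu)\Big)\le e .
\end{equation}

Fix an odd smooth function $g$ supported in $2\le|s|\le5$, with $\int\sgn(s)g(s)\,ds=1$ and with vanishing moments up to order $d+1$. Define
\[
g_q(X)=tk^d\,g(t\,q\cdot X)\,\chi\big(k(X-(q\cdot X)q)\big),\qquad g_{q,Z}=g_q(\,\cdot-Z).
\]
Since $|q-u|\le\alpha/4$, the function $g_{q,Z}$ is supported in the part of the plate where $1\le|s|\le6$. On its support, $s$ has the same sign as $q\cdot(X-Z)$. Hence
\[
|\langle f,g_{q,Z}\rangle-1|\lesssim\int_{-6}^{-1}\mu+\int_1^6(1-\mu).
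\]
By \eqref{e.oe}, either $o\lesssim e$ or $|\langle f,g_{q,Z}\rangle|\ge1/2$. In both cases
\[
o(Z)\lesssim e(Z)+\sqrt{e(Z)}\;|\langle f,g_{q,Z}\rangle| .
\]
By \eqref{e.G}, \eqref{e.e} and Cauchy--Schwarz, the average of \eqref{e.osc} is at most a constant times
\begin{equation}\label{e.CS}
t^2\delta k^{d-2}+(t\delta/k)^{1/2}\mathcal Q^{1/2},\qquad\mathcal Q=\avg_j\sum_q\int_{\mathcal A}G_q(Z)\,\langle f_j,g_{q,Z}\rangle^2\,dZ .
\end{equation}
In $\mathcal Q$ we have used positivity to sum over all $q$. As a result $\mathcal Q$ is the average of one fixed quadratic form in $f_j$, and \eqref{e.hyp} applies to it. This is why no assumption on the spacing of the points $u_j$ is needed.

\medskip
\emph{Step 3. Few cuts cross a typical plate.}
The smoothness and vanishing moments of $g$ give
\begin{equation}\label{e.ghat}
|\widehat g_q(\xi)|\lesssim\min\Big(\frac{|\xi|}t,\frac t{|\xi|}\Big)\Big(1+\frac{\dist(\xi/|\xi|,\pm q)}\alpha\Big)^{-d-1}.
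\end{equation}
Indeed, for $|\xi|\le t$ the factor $\widehat g(q\cdot\xi/t)$ is $O((|\xi|/t)^{d+2})$, and $\widehat\chi$ decays rapidly. For $|\xi|\ge t$ we use the rapid decay of both factors. In particular $\sum_q|\widehat g_q(\xi)|^2\lesssim1$.

Consider first the hemispheres $H_z$. Suppose that $1+\dist(z,\pm q)/\alpha\asymp2^i$. Then \eqref{e.ghat} gives
\[
|\langle H_z,g_{q,Z}\rangle|\lesssim\int|\widehat g_q(sz)|\,\frac{ds}{|s|}\lesssim2^{-i(d+1)} .
\]
The pairing vanishes unless $z^\perp$ meets the support of $g_{q,Z}$, and this requires $|z\cdot Z|\lesssim2^i/t$. For $Z\in\mathcal A$, the set of such $z$ has measure $O((2^i\alpha)^{d-1}2^i/t)$. Summing over $i$ and using \eqref{e.G}, we obtain
\[
\int\sum_q\int_{\mathcal A}G_q(Z)\,\langle H_z,g_{q,Z}\rangle^2\,dZ\,d\sigma(z)\lesssim\frac{\alpha^{d-1}}t\,t^{d+1}=tk^{d-1}.
\]
By \eqref{e.hyp}, $\mathcal Q$ differs from the left side by at most $2\delta\|\mathcal K\|_1$, where
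\[
\mathcal K(X,Y)=\sum_q\int_{\mathcal A}G_q(Z)\,g_q(X-Z)\,g_q(Y-Z)\,dZ .
\]
The Fourier transform of $\mathcal K$ is $\sum_q\widehat{G_q\mathbf 1_{\mathcal A}}(\xi+\xi')\,\widehat g_q(\xi)\,\widehat g_q(\xi')$. By Cauchy--Schwarz in $q$, Plancherel's theorem and \eqref{e.G},
\[
\|\mathcal K\|_2^2\lesssim\sum_q\|G_q\mathbf 1_{\mathcal A}\|_2^2\,\|g_q\|_2^2\lesssim(tk^{d-1})^2\,t^{d+1}\cdot tk^d .
\]
The kernel is supported where $|X|\le4$ and $|X-Y|\le4/k$, a set of measure $O(k^{-d-1})$. So $\|\mathcal K\|_1\lesssim tk^{d-1}\,t^{\frac{d+2}2}k^{-\frac12}$, and
\[
\mathcal Q\lesssim tk^{d-1}\big(1+\delta t^{\frac{d+2}2}k^{-\frac12}\big).
\]
Substituting this into \eqref{e.CS} gives \eqref{e.k}, and proves the proposition. \qed

\medskip
Combining these estimates with Lemma \ref{l.gap}, we get $\frac14\le O(\sqrt\varepsilon)$. Hence $\varepsilon\gtrsim1$, that is, $\delta\gtrsim N^{-\kappa}$. This completes the proof of Theorem \ref{t.err}, and with it Theorem \ref{t.main}. \qed

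\begin{thebibliography}{99}

\bibitem{AK} N. Alon and B. Klartag, \emph{Optimal compression of approximate inner products and dimension reduction}, Proc. 58th IEEE FOCS (2017).

\bibitem{Be} J. Beck, \emph{Sums of distances between points on a sphere: an application of the theory of irregularities of distribution to discrete geometry}, Mathematika 31 (1984).

\bibitem{BL1} D. Bilyk and M. T. Lacey, \emph{One-bit sensing, discrepancy and Stolarsky's principle}, Sb. Math. 208 (2017), 744--763; arXiv:1511.08452.

\bibitem{BL2} D. Bilyk and M. T. Lacey, \emph{Random tessellations, restricted isometric embeddings, and one bit sensing}, arXiv:1512.06697.

\bibitem{Bl} M. Bl\"umlinger, \emph{Slice discrepancy and irregularities of distribution on spheres}, Mathematika 38 (1991).

\bibitem{BB} P. Boufounos and R. Baraniuk, \emph{1-bit compressive sensing}, Proc. 42nd CISS (2008).

\bibitem{CKN} J. Cheeger, B. Kleiner and A. Naor, \emph{Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$}, Acta Math. 207 (2011); arXiv:0910.2026.

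\bibitem{CKNT} J. Chun, M. Korman, M. N\"ollenburg and T. Tokuyama, \emph{Consistent digital rays}, Discrete Comput. Geom. 42 (2009).

\bibitem{DSN} S. Dasgupta, C. F. Stevens and S. Navlakha, \emph{A neural algorithm for a fundamental computing problem}, Science 358 (2017).

\bibitem{DMS} S. Dirksen, S. Mendelson and A. Stollenwerk, \emph{Sharp estimates on random hyperplane tessellations}, arXiv:2201.05204.

\bibitem{DS} S. Dirksen and N. Q. D. Strachan, \emph{A resolution of the Gaussian hyperplane tessellation conjecture on the sphere}, arXiv:2508.05194.

\bibitem{FS} U. Feige and G. Schechtman, \emph{On the optimality of the random hyperplane rounding technique for MAX CUT}, Random Structures Algorithms 20 (2002).

\bibitem{HS} T. Huynh and R. Saab, \emph{Fast binary embeddings, and quantized compressed sensing with structured matrices}, arXiv:1801.08639.

\bibitem{OR} S. Oymak and B. Recht, \emph{Near-optimal bounds for binary embeddings of arbitrary sets}, arXiv:1512.04433.

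\bibitem{PV} Y. Plan and R. Vershynin, \emph{Dimension reduction by random hyperplane tessellations}, Discrete Comput. Geom. 51 (2014); arXiv:1111.4452.

\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. 134 (1991).

\bibitem{Sr} A. Srinivasan, \emph{Distributions on level-sets with applications to approximation algorithms}, Proc. 42nd IEEE FOCS (2001).

\bibitem{YCP} X. Yi, C. Caramanis and E. Price, \emph{Binary embedding: fundamental limits and fast algorithm}, arXiv:1502.05746.

\end{thebibliography}

\end{document}
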